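\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Sy}{\mathcal{S}}
\newcommand{\heading}[1]{\refstepcounter{section}\vspace{0.7cm}
\begin{center}\large\textbf{\thesection}\quad\textsc{#1}\end{center}\nopagebreak}

\begin{document}

\begin{center}
{\large\bf ON THE PERMUTATIONS WHICH FORCE A FACTOR}\\[0.5cm]
Claude. Autonomous unpublished manuscript
\end{center}

{\footnotesize\noindent{\sc Abstract.}
A permutation $w$ forces a factor if, for every Bruhat interval $[x,y]$ of a
symmetric group which is isomorphic to the principal order ideal of $w$, some
reduced word of $x$ arises from a reduced word of $y$ by deleting consecutive
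letters. Tenner asked which permutations have this property, and proved that
the longest ones do. We answer the question completely: a permutation other
than the identity forces a factor if and only if it exchanges the smallest and
the largest of the numbers it moves. For these permutations we also describe
and count all the intervals concerned.\par}

\heading{Introduction}

Let $\Sy_n$ be the group of permutations $w=w_1\cdots w_n$ of
$\{1,\ldots,n\}$, with identity $e$, and let $s_i$ be the transposition
$(i,i+1)$. A \emph{reduced word} of $w$ is a shortest word $i_1\cdots i_l$ such
that $w=s_{i_1}\cdots s_{i_l}$. Its length $\ell(w)$ is the number of inversions
of $w$. The set of all reduced words of $w$ is denoted by $R(w)$. In the
\emph{Bruhat order} we have $x\le y$ if some (equivalently, every) element of
$R(y)$ has a subword in $R(x)$. We write $\Lambda_w$ for the principal order
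ideal $[e,w]$.

In general the letters which have to be deleted in passing from $y$ to $x$ are
scattered over the word. We say that $[x,y]$ \emph{admits a factor} if they can
be chosen consecutive, that is, if there are words ${\sf a},{\sf b},{\sf c}$,
possibly empty, with
\[
{\sf ac}\in R(x)\qquad\text{and}\qquad{\sf abc}\in R(y).
\]
Every principal order ideal admits a factor, but an interval isomorphic to one
need not. Following Tenner \cite{tenner}, we say that $w$ \emph{forces a factor}
if every interval isomorphic to $\Lambda_w$, in any symmetric group, admits a
factor.

The main question of \cite{tenner} is which permutations force a factor. Three
partial answers are given there. The longest permutation $n\cdots21$ forces a
factor. A \emph{decomposable} permutation, that is, one whose ideal is the
direct product of two principal order ideals with more than one element each,
does not. Finally, $3412$ is indecomposable but does not force a factor either.
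We will prove that
\begin{quote}\it
a permutation $w\ne e$ forces a factor if and only if $w_p=q$ and $w_q=p$, where
$p$ is the smallest and $q$ the largest number moved by $w$.
\end{quote}
Thus the entries between the two outer ones play no role. The first example
which is not a longest permutation is $4231$.

Our tool is the rank function. Represent $w\in\Sy_n$ by an $n\times n$ array
with a dot in row $k$ and column $w_k$ for each $k$, and put
\[
r_w(i,j)=|\{k\le i: w_k\le j\}|\qquad(0\le i,j\le n).
\]
We call $(i,j)$ an \emph{inner point} if $1\le i,j\le n-1$. At all other points
$r_w$ does not depend on $w$. An inner point is \emph{tight} for $w$ if
$r_w(i,j)$ takes its largest possible value $\min(i,j)=r_e(i,j)$. We use the
following standard facts, see \cite[Sect.~2.1, 2.2 and 2.7]{bb}.
\begin{itemize}
\item[(B1)] We have $x\le y$ if and only if $r_x(i,j)\ge r_y(i,j)$ for all $i,j$.
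\item[(B2)] The permutation $y$ covers $x$ if and only if $y=x\cdot(a,b)$, where
$a<b$, $x_a<x_b$, and there is no $k$ with $a<k<b$ and $x_a<x_k<x_b$.
\item[(B3)] The Bruhat order is graded by $\ell$, and every interval of length
two has exactly four elements.
\end{itemize}

Section 2 describes the intervals in which a given set of dots does not move. In
Section 3 we show how a tight point yields an interval without a factor. Section
4 deals with the permutations having no tight point. We determine all copies of
their ideals, complete the proof of the characterization, and draw some
enumerative consequences. We close with two questions.

\heading{Intervals with fixed dots}

Let $x\in\Sy_N$, and let $P\subseteq\{1,\ldots,N\}$ be a set of $n$ positions.
By $C(x,P)$ we denote the set of all $z\in\Sy_N$ with $z_k=x_k$ for every
$k\notin P$. For such a $z$ let $z_P\in\Sy_n$ be the pattern formed by the
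entries in the positions $P$. Clearly, $z\mapsto z_P$ is a bijection from
$C(x,P)$ to $\Sy_n$. Put
\[
\alpha(a)=|\{p\in P:p\le a\}|,\qquad \beta(b)=|\{p\in P:x_p\le b\}|.
\]
The dots $(k,x_k)$ with $k\notin P$ are called the \emph{fixed dots}. The
\emph{place} of such a dot is the point $\pi(k)=(\alpha(k),\beta(x_k))$. It
records where the dot has been inserted into the array of $z_P$.

\begin{lem}\label{fixed}
Let $C=C(x,P)$.
\begin{itemize}
\item[\rm a)] For $z,z'\in C$ we have $z\le z'$ if and only if $z_P\le z'_P$.
\item[\rm b)] For $y\in C$ we have
\[
\ell(y)-\ell(x)=\ell(y_P)-\ell(x_P)
+2\sum_{k\notin P}\bigl(r_{x_P}(\pi(k))-r_{y_P}(\pi(k))\bigr).
\]
\item[\rm c)] Let $y\in C$ and $x\le y$. Then $[x,y]\subseteq C$ if and only if
$r_{x_P}$ and $r_{y_P}$ agree at the place of every fixed dot. In this case
$z\mapsto z_P$ is an isomorphism from $[x,y]$ to $[x_P,y_P]$.
\end{itemize}
\end{lem}

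\begin{proof}
{\bf a)} For $z\in C$ we have
\begin{equation}\label{rank}
r_z(a,b)=r_{z_P}(\alpha(a),\beta(b))+|\{k\notin P:k\le a,\ x_k\le b\}|.
\end{equation}
The last term does not depend on $z$, and both $\alpha$ and $\beta$ take all the
values $0,\ldots,n$. Now apply (B1).

{\bf b)} The inversions between two fixed dots are the same for all $z\in C$. A
fixed dot with place $(i,j)$ forms an inversion with $i-r_{z_P}(i,j)$ earlier
and with $j-r_{z_P}(i,j)$ later entries in positions from $P$. The remaining
inversions of $z$ are those of $z_P$.

{\bf c)} If $[x,y]\subseteq C$, then $z\mapsto z_P$ is an isomorphism onto
$[x_P,y_P]$ by a). In particular, the two intervals have the same length. Hence
the sum in b) vanishes. Its terms are nonnegative by (B1), so each of them is
zero.

Conversely, suppose that the rank functions agree at all places. Let
$z\in[x,y]$ and $k\notin P$. For $a\in\{k-1,k\}$ and $b\in\{x_k-1,x_k\}$ we have
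$(\alpha(a),\beta(b))=\pi(k)$. By \eqref{rank}, $r_x$ and $r_y$ agree at these
four points, and by (B1) so does $r_z$. Therefore
\[
r_z(k,x_k)-r_z(k-1,x_k)-r_z(k,x_k-1)+r_z(k-1,x_k-1)=1,
\]
which means $z_k=x_k$.
\end{proof}

The next lemma shows that the atoms of an interval already determine a set of
fixed dots.

\begin{lem}\label{atoms}
Let $xt_1,\ldots,xt_m$ be the atoms of $[x,y]$, and let $H$ be the group
generated by the transpositions $t_1,\ldots,t_m$. Then $[x,y]\subseteq xH$.
\end{lem}

\begin{proof}
We use induction on the length of the interval, the case $x=y$ being trivial.
Every element other than $x$ lies in some $[xt_i,y]$. So it suffices to show
that $t\in H$ for each atom $xt_it$ of $[xt_i,y]$. By (B3) there are $j\ne i$
and a transposition $t'$ with $t_it=t_jt'$. If $t_i$ and $t$ are disjoint, this
forces $t=t_j$. Otherwise $t_it$ is a $3$-cycle. Then $t_i,t_j,t$ all act on its
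three points, and $t\in\langle t_i,t_j\rangle$.
\end{proof}

\begin{rem}
Neither lemma is new in substance. The situation of Lemma \ref{fixed}c is an
interval pattern embedding in the sense of Woo and Yong \cite{wy}. Lemma
\ref{atoms} belongs to Dyer's study of the reflection subgroups attached to
Bruhat intervals, see \cite{dyer}.
\end{rem}

For $n\ge2$ we call $w\in\Sy_n$ \emph{framed} if $w_1=n$ and $w_n=1$. Recall
that a \emph{Coxeter element} of $\Sy_n$ is a product of $s_1,\ldots,s_{n-1}$ in
some order.

\begin{lem}\label{framed}
For $w\in\Sy_n$, $n\ge2$, the following are equivalent:
\begin{itemize}
\item[\rm(i)] $w$ is framed;
\item[\rm(ii)] $w$ has no tight point;
\item[\rm(iii)] $w$ is greater than or equal to the transposition $(1,n)$;
\item[\rm(iv)] $\Lambda_w$ contains every Coxeter element of $\Sy_n$.
\end{itemize}
If $w$ is framed, then so is every $v\in\Sy_n$ with $\Lambda_v\cong\Lambda_w$.
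\end{lem}

\begin{proof}
If $w$ is framed and $(i,j)$ is an inner point, then neither the dot in the
first row nor the dot in the first column is counted by $r_w(i,j)$. Hence
$r_w(i,j)\le\min(i,j)-1$, which is (ii). The rank function of $(1,n)$ equals
$\min(i,j)-1$ at every inner point, so (ii) implies (iii).

A Coxeter element is determined by saying, for each $i\le n-2$, whether $s_i$
stands to the left or to the right of $s_{i+1}$. Choosing accordingly the left
or the right copy of the letter $i$ in the reduced word
$1\,2\cdots(n-1)\cdots2\,1$ of $(1,n)$, we see that (iii) implies (iv). If (iv)
holds, then $w$ lies above $23\cdots n1$ and $n12\cdots(n-1)$. By (B1) we get
$r_w(n-1,1)=r_w(1,n-1)=0$, which is (i).

For the last assertion note that $\Lambda_w$, and hence $\Lambda_v$, has $n-1$
atoms. In both ideals the Coxeter elements are precisely the elements of rank
$n-1$ which lie above all atoms. So the two ideals contain equally many of them,
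and (iv) passes from $w$ to $v$.
\end{proof}

\heading{Intervals without a factor}

Fixed points at the beginning or at the end of a permutation can be removed
without changing its ideal. So we need only consider $w\in\Sy_n$ with $w_1\ne1$
and $w_n\ne n$.

\begin{thm}\label{necessary}
Let $w\in\Sy_n$ with $w_1\ne1$ and $w_n\ne n$. If $w$ is not framed, then $w$
does not force a factor.
\end{thm}

\begin{proof}
By Lemma \ref{framed} there is a tight point $(i,j)$. Since
$\Lambda_w\cong\Lambda_{w^{-1}}$, we may replace $w$ by its inverse and assume
$i\le j$. Among all tight points with $i\le j$ choose one for which $j-i$ is
minimal. Tightness means that $w_1,\ldots,w_i\le j$.

If $i=j$, then $w$ permutes $\{1,\ldots,i\}$ and $\{i+1,\ldots,n\}$ separately,
and both nontrivially. Then $\Lambda_w$ is the product of the two corresponding
ideals. Thus $w$ is decomposable, and it does not force a factor by
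\cite[Sect.~3]{tenner}.

Now let $i<j$. By minimality neither $(i+1,j)$ nor $(i,j-1)$ is tight, that is,
\begin{equation}\label{corner}
w_{i+1}>j\qquad\text{and}\qquad j\in\{w_1,\ldots,w_i\}.
\end{equation}
Put $P=\{1,\ldots,n+1\}\setminus\{i+1\}$, and define $x,y\in\Sy_{n+1}$ by
\[
x_{i+1}=y_{i+1}=j+1,\qquad x_P=e,\qquad y_P=w.
\]
The only fixed dot has the place $(i,j)$, where $r_e$ and $r_w$ agree. By Lemma
\ref{fixed} we have $x\le y$ and $[x,y]\cong\Lambda_w$.

Explicitly,
\[
x=1\,\cdots\,i\ (j+1)\ (i+1)\,\cdots\,j\ (j+2)\,\cdots\,(n+1).
\]
So $x\ne e$, the only descent of $x$ is at $i+1$, and the only descent of
$x^{-1}$ is at $j$. On the other hand, \eqref{corner} says that
$y_{i+1}<y_{i+2}$ and that $j$ precedes $j+1$ in $y$. Hence $x$ and $y$ have no
descent in common, and the same is true of $x^{-1}$ and $y^{-1}$.

Suppose that ${\sf ac}\in R(x)$ and ${\sf abc}\in R(y)$. The last letter of
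${\sf c}$ would be a common descent of $x$ and $y$, and the first letter of
${\sf a}$ a common descent of their inverses. Thus both words are empty,
contrary to $x\ne e$.
\end{proof}

\begin{exa}
For $w=3412$ the point $(1,3)$ is tight, and we obtain $x=14235$ and $y=34512$.
The only reduced word of $x$ is ${\sf 32}$, whereas every reduced word of $y$
begins with ${\sf 2}$ and ends with ${\sf 3}$.
\end{exa}

\begin{rem}
The tight points with $i\le j$ correspond to the empty rectangles in the upper
right-hand corner of the array. Their union is a Young diagram, and
\eqref{corner} singles out its corners. After reversing the order of the
columns, these corners are the elements of rank $0$ in Fulton's essential set
\cite{fulton}.
\end{rem}

\heading{The intervals belonging to a framed permutation}

Let $x\in\Sy_N$. We call a set $P=\{p_1<\cdots<p_n\}$ of positions \emph{boxed}
in $x$ if $x_{p_1}<\cdots<x_{p_n}$ and there is no $k\notin P$ with
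\[
p_1<k<p_n\qquad\text{and}\qquad x_{p_1}<x_k<x_{p_n}.
\]
Equivalently, $x_P=e$ and no fixed dot has an inner point as its place. For
$n=2$ this is the condition in (B2). The following theorem extends (B2) from
$w=21$ to all framed permutations.

\begin{thm}\label{structure}
Let $w\in\Sy_n$ be framed, and let $x,y\in\Sy_N$. Then $x\le y$ and
$[x,y]\cong\Lambda_w$ if and only if there is a set $P$ of $n$ positions, boxed
in $x$, such that $y\in C(x,P)$ and $\Lambda_{y_P}\cong\Lambda_w$. The set $P$
is then unique.
\end{thm}

\begin{proof}
Suppose that $P$ exists. Since no fixed dot has an inner place, Lemma
\ref{fixed} gives $[x,y]\cong[e,y_P]\cong\Lambda_w$. This interval has $n-1$
atoms, which must be the elements $x\cdot(p_i,p_{i+1})$. So $P$ is determined by
the interval.

Conversely, let $\varphi:\Lambda_w\to[x,y]$ be an isomorphism. By Lemma
\ref{framed}, $\Lambda_w$ contains $(1,n)$. Therefore it contains every
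transposition, as each has a reduced word which is a subword of
$1\,2\cdots(n-1)\cdots2\,1$. For $1\le i\le n-1$ write
\[
\varphi(s_i)=xt_i,\qquad t_i=(a_i,b_i),\qquad a_i<b_i.
\]
The $t_i$ are distinct, and each pair $(a_i,b_i)$ satisfies the condition in
(B2). We proceed in three steps.

\medskip
\noindent 1) \emph{For $1\le i\le n-2$ we have $b_i=a_{i+1}$ or $a_i=b_{i+1}$.}

The ideal of the transposition $(i,i+2)$ has six elements and the two atoms
$s_i,s_{i+1}$. By Lemma \ref{atoms} its image is contained in
$x\langle t_i,t_{i+1}\rangle$. Disjoint transpositions generate a group of order
four. So $t_i$ and $t_{i+1}$ act on a set $Q$ of three positions, and the image
is all of $C(x,Q)$. As $x$ is its least element, Lemma \ref{fixed}a gives
$x_Q=123$. By (B2) neither $t_i$ nor $t_{i+1}$ exchanges the two outer positions
of $Q$. This proves the claim.

We call the index $i$ \emph{forward} if $b_i=a_{i+1}$, and \emph{backward} if
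$a_i=b_{i+1}$.

\medskip
\noindent 2) \emph{Either all indices are forward or all are backward.}

Assume that $i$ is forward and $i+1$ is backward. Then
$b_i=a_{i+1}=b_{i+2}=:m$, and $t_i,t_{i+1},t_{i+2}$ act on the set
\[
Q=\{a_i,\,a_{i+2},\,m,\,b_{i+1}\}
\]
of four positions. The entries in the positions $a_i$ and $a_{i+2}$ precede
$x_m$ and are smaller than it. The entry in position $b_{i+1}$ follows $x_m$ and
is larger. The first two entries form an inversion: otherwise the second would
lie between the first and $x_m$ both in position and in value, contrary to (B2).
Hence $x_Q=2134$. If $i$ is backward and $i+1$ is forward, then
$a_i=b_{i+1}=a_{i+2}$, and the same argument gives a set $Q$ of four positions
with $x_Q=1243$.

Consider now the ideal of the transposition $(i,i+3)$. Its atoms are
$s_i,s_{i+1},s_{i+2}$. It is isomorphic to
\[
\Lambda_{4231}=\Sy_4\setminus\{3412,3421,4312,4321\}
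\]
and thus has $20$ elements. By Lemma \ref{atoms} its image lies in $C(x,Q)$. By
Lemma \ref{fixed}a, at least $20$ permutations $u\in\Sy_4$ must therefore satisfy
$u\ge x_Q$. But $u\ge2134$ requires $u_1\ne1$, and $u\ge1243$ requires
$u_4\ne4$. Either condition leaves only $18$ permutations, a contradiction.

\medskip
\noindent 3) \emph{The positions moved by the $t_i$ form a boxed set.}

By 2) there is a set $P=\{p_1<\cdots<p_n\}$ such that $t_1,\ldots,t_{n-1}$ are
the transpositions $(p_1,p_2),\ldots,(p_{n-1},p_n)$, in this or in the reverse
order. In particular $x_P=e$. By Lemma \ref{atoms} we have
$[x,y]\subseteq C(x,P)$. Now Lemma \ref{fixed}c yields
$\Lambda_{y_P}\cong[x,y]\cong\Lambda_w$, and it shows that $r_{y_P}$ agrees with
$r_e$ at the place of every fixed dot. By Lemma \ref{framed} the permutation
$y_P$ is framed and has no tight point. Consequently, none of the places is an
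inner point.
\end{proof}

It remains to produce the reduced words. For $y_P=n\cdots21$ the next statement
corresponds to Tenner's result on thin monotonic substrings, see
\cite[Sect.~4]{tenner}. By a \emph{shift} of a word we mean the result of adding
the same integer to all its letters.

\begin{prop}\label{words}
Let $P$ be boxed in $x$, and let $y\in C(x,P)$. Then there are words
${\sf a},{\sf b},{\sf c}$ with ${\sf ac}\in R(x)$ and ${\sf abc}\in R(y)$, where
${\sf b}$ is a shift of any prescribed reduced word of $y_P$.
\end{prop}

\begin{proof}
We use induction on $\ell(x)$. By Lemma \ref{fixed}b we have
$\ell(y)=\ell(x)+\ell(y_P)$. If $P$ consists of consecutive positions, as it must
for $x=e$, then $y$ is the product of $x$ and a copy of $y_P$ acting on these
positions. So we can take ${\sf a}\in R(x)$, the shift by $p_1-1$ for ${\sf b}$,
and the empty word for ${\sf c}$.

Otherwise there are positions $k\notin P$ with $p_1<k<p_n$. Each of them is
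either \emph{high}, meaning $x_k>x_{p_n}$, or \emph{low}, meaning
$x_k<x_{p_1}$. If there is a high position, let $d$ be the largest one. Then
$d+1$ is low or belongs to $P$. If there is none, let $d+1$ be the smallest low
position. Then $d$ belongs to $P$. In both cases $d$ is a descent of $x$ and of
$y$, and at most one of $d,d+1$ lies in $P$.

Put $x'=xs_d$, $y'=ys_d$ and $P'=s_d(P)$. Then $y'\in C(x',P')$, and the patterns
are unchanged: $x'_{P'}=e$ and $y'_{P'}=y_P$. Since $p_1\le d<p_n$, the positions
$p_1,p_1+1,\ldots,p_n$ carry the same set of entries as before, and they contain
$P'$. Hence $P'$ is boxed in $x'$. Apply the induction hypothesis to $x'$ and
$y'$, and append the letter $d$ to ${\sf c}$.
\end{proof}

\begin{exa}
The set $P=\{1,2,4,5\}$ is boxed in $x=12534$. For $y=42531$ we have $y_P=4231$,
so $[x,y]\cong\Lambda_{4231}$. The proof removes first the descent $3$ and then
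the descent $4$. This gives ${\sf 43}\in R(x)$ and ${\sf 12321\,43}\in R(y)$.
\end{exa}

We can now answer Tenner's question.

\begin{thm}\label{main}
Let $w\ne e$ be a permutation, and let $p$ and $q$ be the smallest and the
largest number moved by $w$. Then $w$ forces a factor if and only if $w_p=q$ and
$w_q=p$.
\end{thm}

\begin{proof}
Removing the fixed points before $p$ and after $q$, we may assume that
$w\in\Sy_n$, $p=1$ and $q=n$. If $w$ is not framed, it does not force a factor by
Theorem \ref{necessary}. If $w$ is framed, every interval isomorphic to
$\Lambda_w$ admits a factor by Theorem \ref{structure} and Proposition
\ref{words}.
\end{proof}

\begin{cor}
The number of permutations in $\Sy_n$ which force a factor, the identity
included, is
\[
1+\sum_{k=2}^n(n-k+1)(k-2)!\,.
\]
For $n=1,\ldots,7$ it equals $1,2,4,8,18,52,206$.
\end{cor}

\begin{proof}
There are $n-k+1$ pairs $p<q$ with $q-p+1=k$, and the $k-2$ numbers between $p$
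and $q$ can be arranged at will.
\end{proof}

Theorem \ref{structure} also allows us to count the intervals themselves.

\begin{cor}
Let $w\in\Sy_n$ be framed, and let $\kappa(w)$ be the number of $v\in\Sy_n$ with
$\Lambda_v\cong\Lambda_w$. For $N\ge n$ the number of intervals of $\Sy_N$ which
are isomorphic to $\Lambda_w$ equals
\[
\kappa(w)\,\frac{N!}{(n-2)!}\sum_{m=n}^N\frac{(N-m+1)(m-n+1)}{m(m-1)}.
\]
For $w=n\cdots21$ we have $\kappa(w)=1$, and the formula counts the copies of the
Bruhat order of $\Sy_n$ among the intervals of $\Sy_N$.
\end{cor}

\begin{proof}
By Theorem \ref{structure} the number is $\kappa(w)$ times the number of pairs
$(x,P)$ where $P$ has $n$ elements and is boxed in $x$. Put $m=p_n-p_1+1$. There
are $N-m+1$ choices for the window $p_1,p_1+1,\ldots,p_n$, and each pattern in
$\Sy_m$ appears in this window for $N!/m!$ permutations $x$.

The set $P$ is boxed exactly if, in the pattern of the window, its positions
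carry $n$ consecutive values in increasing order. There are $m-n+1$ choices for
these values, $\binom{m-2}{n-2}$ for the positions $p_2,\ldots,p_{n-1}$, and
$(m-n)!$ for the other entries. Finally,
\[
\frac{1}{m!}\binom{m-2}{n-2}(m-n)!=\frac{1}{(n-2)!\,m(m-1)}.\qedhere
\]
\end{proof}

\heading{Perspectives}

The definition of forcing a factor makes sense for any family of Coxeter groups.
Our proof uses the symmetric group mainly in two places: in the list of possible
patterns in steps 1) and 2) of Theorem \ref{structure}, and in the description
of a fixed dot by a single point of the rank table. What takes the place of the
framed permutations in types $B$ and $D$?

For a permutation $w$ which does not force a factor, one may ask for the least
number $f(w)$ such that deleting $f(w)$ factors suffices in every interval
isomorphic to $\Lambda_w$. Trivially $f(w)\le\ell(w)$, and Theorem \ref{main}
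describes the case $f(w)\le1$. By Lemma \ref{fixed}, dots can be inserted at
several tight points simultaneously. How is $f(w)$ related to the number of
corners of the two Young diagrams formed by the tight points?

\renewcommand{\refname}{\centering\normalfont\large\textsc{References}}
\end{document}
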